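\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Problem}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\la}{\operatorname{la}}
\newcommand{\bd}{\mathbf d}

\begin{document}
\title{The Linear Arboricity Conjecture for Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a general result on decomposing chordal graphs into matchings and linear forests, and deduce that the 1980 linear arboricity conjecture of Akiyama, Exoo, and Harary holds for all chordal graphs.

A \emph{linear forest} is a disjoint union of paths. The conjecture asserts that the edges of a graph of maximum degree $\Delta$ can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests. We show that if $G$ is chordal and $2a+b\geq\lambda(\Delta+1)$, then the multigraph obtained by taking each edge of $G$ $\lambda$ times is a union of $a$ linear forests and $b$ matchings. Neither the degree nor the clique number is restricted. The proof rests on an outline theorem for arbitrary graphs: a chordal part attached along a clique can be replaced by a canonical graph that records only how many edges each vertex of the clique sends into that part.
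\end{abstract}

\maketitle

\section{Introduction}
The following parameters are fixed throughout:
\[
k,\lambda\in\mathbb N,\qquad \Delta\in\mathbb N\cup\{0\},\qquad \bd=(d_1,\dots,d_k)\in\{1,2\}^k,
\]
\[
D:=d_1+\dots+d_k\geq\lambda(\Delta+1).
\]
\emph{Graphs} are finite and simple. \emph{Multigraphs} may have parallel edges but no loops, and two parallel edges count as a cycle. A graph is \emph{chordal} if it has no induced cycle of length at least four. We write $\lambda G$ for the multigraph obtained by replacing each edge of a graph $G$ with $\lambda$ parallel edges.

If the edges of a multigraph $H$ are colored from $[k]:=\{1,\dots,k\}$, then $H(c)$ is the spanning subgraph formed by the edges of color $c$. The coloring is a \emph{$\bd$-coloring} if
\[
H(c)\text{ is a forest of maximum degree at most }d_c\qquad\text{for }c\in[k].
\]
Thus $H(c)$ is a matching when $d_c=1$, and a \emph{linear forest} when $d_c=2$. A graph $G$ is \emph{$(\bd,\lambda)$-colorable} if $\lambda G$ has a $\bd$-coloring. The \emph{linear arboricity} $\la(H)$ is the least number of linear forests that partition the edges of $H$.

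Linear arboricity was introduced by Harary \cite{Har}. Chordal graphs include trees, complete graphs, split graphs, and interval graphs. Their vertex colorings are well understood, but their edge partitions have proved much harder to handle; see \cite{CFK,FMSS}. Our main result is the following.

\begin{theorem}\label{main}
Every chordal graph of maximum degree at most $\Delta$ is $(\bd,\lambda)$-colorable.
\end{theorem}

We derive this from a statement about graphs that need not be chordal. The exact definitions are in Section \ref{outsec}, and the idea is as follows. A \emph{branch} is a chordal part $U$ of a graph that is attached to the rest along a clique $K$. We forget everything about $U$ except the number $t_v$ of edges that it receives from each $v\in K$. We then put an ordered clique on $\Delta+1-|K|$ new vertices in its place, and join $v$ to the first $t_v$ of them. The result is the \emph{outline}.

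\begin{theorem}\label{outline}
Let $(K,U)$ be a branch of a graph $G$ of maximum degree at most $\Delta$. If the outline of $G$ at $(K,U)$ is $(\bd,\lambda)$-colorable, then so is $G$.
\end{theorem}

In 1980, Akiyama, Exoo, and Harary posed the following.

\begin{conjecture}[\cite{AEH3}]\label{lac}
Every graph $G$ of maximum degree $\Delta$ satisfies $\la(G)\leq\lceil(\Delta+1)/2\rceil$.
\end{conjecture}

The conjecture is known for trees, complete graphs, and complete bipartite graphs \cite{AEH3}, for $\Delta\leq6$ and $\Delta\in\{8,10\}$ \cite{AEH3,AEH4,EP,Gul}, for planar graphs \cite{Wu,WW}, and for $3$-degenerate graphs \cite{BBFP}. Alon \cite{Alon} proved it asymptotically. His error term was lowered by Ferber, Fox, and Jain \cite{FFJ} and by Lang and Postle \cite{LP}, and Christoph et al.\ \cite{CDG} obtained the bound $\Delta/2+O(\log|V(G)|)$.

To our knowledge, two earlier approaches come closest to the chordal case. First, Wdowinski \cite{Wdo}, improving on Chen, Hao, and Yu \cite{CHY}, proved the conjecture for $p$-degenerate graphs with $\Delta\geq4p-2$. This covers chordal graphs with clique number $\omega$ and $\Delta\geq4\omega-6$. Second, the pullback method of de Figueiredo, Meidanis, and de Mello \cite{FMM} transfers decompositions of $K_{\Delta+1}$ to graphs whose squares are $(\Delta+1)$-colorable, such as interval graphs. This hypothesis already fails for split graphs: the $3$-sun has six vertices, diameter two, and $\Delta=4$. We settle the chordal case in full.

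\begin{corollary}\label{laccor}
Conjecture \ref{lac} holds for every chordal graph.
\end{corollary}

The general idea of amalgamating and splitting comes from Hilton's outline squares \cite{HilOut}, used by Bahmanian \cite{Bah} for multi-Latin rectangles. There, an amalgamated row is split in two by Nash-Williams' lemma \cite{NW}, applied to one laminar family that records symbols and another that records columns. We amalgamate two vertices and split them again by switching along alternating paths, with one family recording colors and the other recording neighbors. The usual splitting is fair, and so it produces vertices with essentially the same neighborhoods. We need to prescribe different neighborhoods, and we show that this can be done when the original neighborhoods are nested.

Several other ingredients are borrowed. The device that prevents cycles during a split goes back to Hilton's work on Hamiltonian decompositions \cite{HilHam}; see \cite{BahCon} for a recent extension. Related exchanges between vertices with equal neighborhoods appear in Bryant and Maenhaut \cite{BM}. The compression in Lemma \ref{sort} is Kelmans' operation \cite{Kel}, and Lemma \ref{fold} is the pullback of \cite{FMM}. All the facts that we use are proved below.

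For vertices $x,z$ of a multigraph $H$, we write $\deg_H(x)$ for the degree of $x$, and $\mult_H(xz)$ for the number of edges joining $x$ and $z$. Adding one more such edge gives $H+xz$. For distinct vertices $x$ and $y$, we say that $x$ \emph{dominates} $y$ in $H$ if
\[
\mult_H(xz)\geq\mult_H(yz)\qquad\text{for all }z\notin\{x,y\}.
\]
In a graph, $N(x)$ is the set of neighbors of $x$, and $N[x]=N(x)\cup\{x\}$. Following Farber \cite{Far}, a vertex is \emph{simple} if its neighbors can be listed as $x_1,\dots,x_s$ with $N[x_1]\supseteq\dots\supseteq N[x_s]$. The neighbors of a simple vertex form a clique. From now on, \emph{colorable} means $(\bd,\lambda)$-colorable. Note that subgraphs of colorable graphs are colorable.

Section \ref{outsec} discusses the condition on $D$ and defines the outline. Theorems \ref{main} and \ref{outline} are proved in Section \ref{proofsec}. Section \ref{corsec} contains Corollary \ref{laccor} and further consequences, and Section \ref{finalsec} lists some open problems.

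\section{Necessary Conditions and the Definition of the Outline}\label{outsec}
We first check that the bound $D\geq\lambda(\Delta+1)$ cannot be lowered in general. Suppose that $\Delta\geq1$, and that either $\Delta$ is even or every $d_c$ equals $2$. On $\Delta+1$ vertices, a forest has at most $\Delta$ edges, and a matching has at most $\Delta/2$ edges when $\Delta$ is even. So in a $\bd$-coloring of $\lambda K_{\Delta+1}$, color $c$ occurs at most $d_c\Delta/2$ times. Therefore
\[
\frac{\lambda\Delta(\Delta+1)}2\leq\frac{D\Delta}2,
\]
which is the assumed bound.

Let $G$ be a graph of maximum degree at most $\Delta$. A \emph{branch} of $G$ is a pair $(K,U)$ of disjoint, possibly empty, sets of vertices such that
\[
\begin{cases}
K\text{ is a clique},\\
N(u)\subseteq K\cup U\quad\text{for }u\in U,\\
G[K\cup U]\text{ is chordal}.
\end{cases}
\]
For such a pair, put
\[
t=\Delta+1-|K|,\qquad t_v=|N(v)\cap U|\quad\text{for }v\in K.
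\]
Each $v\in K$ has $|K|-1$ neighbors in $K$, and so
\begin{equation}\label{tv}
t_v\leq t\qquad\text{for }v\in K.
\end{equation}
The \emph{outline} of $G$ at $(K,U)$ is obtained from $G-U$ by adding a clique on new vertices $z_1,\dots,z_t$, and joining each $v\in K$ to $z_1,\dots,z_{t_v}$. The vertices of $G-U$ keep their degrees, and $N[z_i]$ lies in the set $K\cup\{z_1,\dots,z_t\}$ of size $\Delta+1$. Hence the outline also has maximum degree at most $\Delta$.

We record two standard facts.

\begin{lemma}\label{apex}
Let $(K,U)$ be a branch with $U\neq\varnothing$ and $G[U]$ connected, and let $S=\{v\in K: t_v>0\}$. Then some vertex of $U$ is adjacent to all of $S$.
\end{lemma}
\begin{proof}
Choose $x\in U$ with the most neighbors in $S$, and suppose that $v\in S$ is not adjacent to $x$. Let $P$ be a shortest path from $x$ to $v$ with interior in $U$. This path is induced. Each $u\in N(x)\cap S$ is adjacent to both ends of $P$. It is therefore adjacent to every vertex of $P$, for otherwise $G[K\cup U]$ would have an induced cycle of length at least four. So the neighbor of $v$ on $P$ is adjacent to $v$ and to all of $N(x)\cap S$, contrary to the choice of $x$.
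\end{proof}

\begin{lemma}\label{fold}
Let $\varphi:G\to G'$ be a graph homomorphism that is injective on $N(v)$ for every vertex $v$ of $G$. If $G'$ is colorable, then so is $G$.
\end{lemma}
\begin{proof}
Number the $\lambda$ copies of each edge, and give the $i$th copy of $uv$ the color of the $i$th copy of $\varphi(u)\varphi(v)$. Distinct edges at a vertex have distinct images, so the degree conditions hold. A monochromatic cycle would map to a monochromatic closed walk in which consecutive edges are distinct, and a forest has no such walk.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofsec}
The proof has three steps. In Step I, we amalgamate two vertices with nested neighborhoods and detach them with prescribed neighborhoods. In Step II, we use this to show that a simple vertex can always be added to a colorable graph. In Step III, we combine the two operations by induction on the size of the branch.

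\subsection*{Step I}
To \emph{move} an edge $xz$ from $x$ to $y$ is to replace it with a new edge $yz$.

\begin{lemma}\label{detach}
Suppose that a multigraph $H$ has a $\bd$-coloring, and that $x$ dominates $y$ in $H$. For each $z\notin\{x,y\}$, let $a_z$ be an integer with
\[
0\leq a_z\leq\mult_H(xz)-\mult_H(yz).
\]
Obtain $H'$ by moving $a_z$ of the edges $xz$ from $x$ to $y$, for every $z$. Then $H'$ has a $\bd$-coloring.
\end{lemma}

\begin{proof}
Let $E_x$ and $E_y$ be the sets of edges at $x$ and at $y$, respectively, excluding the edges that join $x$ to $y$. We regard $E:=E_x\cup E_y$ as the set of edges leaving one amalgamated vertex, and define two partitions $\mathcal A$ and $\mathcal B$ of $E$.

Fix a color $c$, and let $m_c$ be the number of edges $xy$ of color $c$. Call two edges of color $c$ in $E$ \emph{linked} if their ends outside $\{x,y\}$ lie in the same component of $H(c)-x-y$. Since $H(c)$ has no cycle, every linked pair consists of one edge of $E_x$ and one edge of $E_y$, and so it determines a path from $x$ to $y$ in $H(c)$. A forest has at most one such path. Hence
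\begin{equation}\label{onepath}
m_c+(\text{number of linked pairs of color }c)\leq1.
\end{equation}
Each of $E_x$ and $E_y$ has at most $d_c-m_c$ edges of color $c$. We can therefore divide the edges of color $c$ in $E$ into at most $d_c-m_c$ classes such that
\begin{itemize}
\item each class has at most one edge of $E_x$ and at most one edge of $E_y$;
\item the linked pair, if there is one, is a class.
\end{itemize}
These classes, taken over all colors, form $\mathcal A$.

For each $z\notin\{x,y\}$, pair every edge $yz$ with its own edge $xz$. This is possible because $x$ dominates $y$. Call the unpaired edges \emph{spare}. They all lie in $E_x$, and exactly $\mult_H(xz)-\mult_H(yz)$ of them end at $z$. The pairs, together with the spare edges as singletons, form $\mathcal B$.

Let $\Gamma$ be the multigraph with vertex set $E$ whose edges are the two-element classes of $\mathcal A$ and of $\mathcal B$. It is the union of two matchings, and it is bipartite with parts $E_x$ and $E_y$. We claim that no component of $\Gamma$ contains two spare edges. Two such edges would be the ends of a path of $\Gamma$ that alternates between $\mathcal A$ and $\mathcal B$, and both begins and ends with a class of $\mathcal A$. This path has odd length, which is impossible since both of its ends lie in $E_x$.

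For each $z$, choose $a_z$ spare edges ending at $z$. Let $Z\subseteq E$ be the union of the components of $\Gamma$ that contain a chosen edge. Move every edge of $Z\cap E_x$ from $x$ to $y$, and every edge of $Z\cap E_y$ from $y$ to $x$, keeping all colors. By the claim, $Z$ consists of the chosen edges and some whole pairs of $\mathcal B$. Moving both edges of such a pair changes no multiplicity. Thus we have obtained an edge-coloring of $H'$.

It remains to check that this is a $\bd$-coloring. The vertices other than $x$ and $y$ keep their degrees in every color. Each class of $\mathcal A$ lies inside $Z$ or outside $Z$, so it still has at most one edge at $x$ and at most one at $y$. Consequently $x$ and $y$ have degree at most $(d_c-m_c)+m_c=d_c$ in $H'(c)$.

Finally, $H'(c)-x-y=H(c)-x-y$, so the linked pairs are unchanged, and any cycle of $H'(c)$ meets $\{x,y\}$. If it contains just one of $x$ and $y$, then its two edges at that vertex are linked. This is impossible, because a linked pair is a class of $\mathcal A$. If it contains both, then it consists of two edge-disjoint paths from $x$ to $y$. Each of these is an edge $xy$ or has a linked pair as its end edges, contrary to \eqref{onepath}.
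\end{proof}

We use Lemma \ref{detach} in the following two forms.

\begin{lemma}\label{slide}
Suppose that $x$ dominates $y$ in $H$, and let $z\notin\{x,y\}$. If $H+xz$ has a $\bd$-coloring, then so does $H+yz$.
\end{lemma}
\begin{proof}
In $H+xz$, the vertex $x$ still dominates $y$, and there are more edges $xz$ than edges $yz$. Apply Lemma \ref{detach} to move one of them.
\end{proof}

\begin{lemma}\label{sort}
Let $Z=\{z_1,\dots,z_t\}$ be a clique of a graph $G$. Obtain $G^*$ by joining each vertex $v\notin Z$ to the first $|N(v)\cap Z|$ vertices of $Z$, in place of its present neighbors in $Z$. If $G^*$ is colorable, then so is $G$.
\end{lemma}
\begin{proof}
We use induction on the sum of the indices $i$ over all edges $vz_i$ with $v\notin Z$. If $G\neq G^*$, then for some $i<j$ the set
\[
R=\{v\notin Z:\ v\in N(z_j),\ v\notin N(z_i)\}
\]
is nonempty. Obtain $G'$ by replacing $vz_j$ with $vz_i$ for all $v\in R$. This lowers the sum and does not change $G^*$, so $G'$ is colorable. In $\lambda G'$, the vertex $z_i$ dominates $z_j$, and each $v\in R$ sends $\lambda$ edges to $z_i$ and none to $z_j$. Moving these edges from $z_i$ to $z_j$ gives $\lambda G$, so Lemma \ref{detach} applies.
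\end{proof}

\subsection*{Step II}
The inequality $D\geq\lambda(\Delta+1)$ is used only in the next lemma.

\begin{lemma}\label{simple}
Let $w$ be a simple vertex of a graph $G$ of maximum degree at most $\Delta$. If $G-w$ is colorable, then so is $G$.
\end{lemma}
\begin{proof}
List the neighbors of $w$ as $x_1,\dots,x_s$ with $N[x_1]\supseteq\dots\supseteq N[x_s]$. Begin with $\lambda(G-w)$ and the isolated vertex $w$. Add the missing edges one at a time: first the $\lambda$ copies of $wx_1$, then those of $wx_2$, and so on. Suppose that the current multigraph $H$ has a $\bd$-coloring, and that the next edge is a copy of $wx_j$. It suffices to show that $H+wx_j$ has a $\bd$-coloring.

Let $W=\{w,x_1,\dots,x_j\}$. We have $\deg_H(x_i)\leq\lambda\Delta\leq D-\lambda$ for each $i$, and $\deg_H(w)<\lambda j$. Therefore
\[
\sum_{c\in[k]}\sum_{v\in W}\big(d_c-\deg_{H(c)}(v)\big)=\sum_{v\in W}\big(D-\deg_H(v)\big)>\lambda j+(D-\lambda j)=D.
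\]
So there is a color $c$ with
\begin{equation}\label{free}
\sum_{v\in W}\big(d_c-\deg_{H(c)}(v)\big)>d_c.
\end{equation}
The nonnegative numbers $d_c-\deg_{H(c)}(v)$ add up to at most $d_c$ on each component of $H(c)$. Indeed, the sum is $2$ on a path when $d_c=2$, and it is $0$ or $1$ when $d_c=1$. By \eqref{free}, there are $u,u'\in W$ in different components of $H(c)$, both of degree less than $d_c$ in $H(c)$. Giving a new edge $uu'$ the color $c$, we see that $H+uu'$ has a $\bd$-coloring.

We now transfer this edge to the pair $wx_j$. For $i<j$, the following hold in $H$.
\begin{itemize}
\item[(a)] $x_i$ dominates $w$. This is because all neighbors of $w$ in $H$ lie in the clique $\{x_1,\dots,x_j\}$ of $G$.
\item[(b)] $x_i$ dominates $x_j$. This is because $N[x_j]\subseteq N[x_i]$ in $G$, and all edges of $\lambda G$ at $x_i$ are present in $H$.
\end{itemize}
If $w\notin\{u,u'\}$, then we may assume that $u=x_i$ with $i<j$. By (a) and Lemma \ref{slide}, $H+wu'$ has a $\bd$-coloring. So in every case $H+wx_i$ has a $\bd$-coloring for some $i\leq j$. If $i<j$, then (b) and Lemma \ref{slide}, with $z=w$, give a $\bd$-coloring of $H+wx_j$.
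\end{proof}

\subsection*{Step III}
\begin{proof}[Proof of Theorem \ref{outline}]
We use induction on $|U|$, for all graphs of maximum degree at most $\Delta$ and all their branches. Let $t$ and $t_v$ be as in Section \ref{outsec}. Let $O$ be the outline of $G$ at $(K,U)$, and assume that $O$ is colorable. If $U=\varnothing$, then $G$ is a subgraph of $O$, and we are done. Assume that $U\neq\varnothing$.

\smallskip
\emph{Case 1: $G[U]$ is disconnected.} Partition $U$ into nonempty sets $U_1$ and $U_2$ with no edge between them. Let $G_1$ be the outline of $G$ at the branch $(K,U_1)$. Then $(K,U_2)$ is a branch of $G_1$. Let $G_2$ be the outline of $G_1$ at this branch. By two applications of the induction hypothesis, it suffices to show that $G_2$ is colorable.

The graph $G_2$ consists of $G-U$ and two cliques $\{x_1,\dots,x_t\}$ and $\{y_1,\dots,y_t\}$. Each $v\in K$ is joined to $x_1,\dots,x_{p_v}$ and to $y_1,\dots,y_{q_v}$, where $p_v=|N(v)\cap U_1|$ and $q_v=|N(v)\cap U_2|$. By \eqref{tv},
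\begin{equation}\label{fit}
p_v+q_v=t_v\leq t.
\end{equation}
Obtain $G_3$ from $G-U$ by adding a clique $\{z_1,\dots,z_t\}$, and joining each $v\in K$ to those $z_i$ with $i\leq p_v$ or $i>t-q_v$. By \eqref{fit}, $v$ has exactly $t_v$ neighbors in this clique. Hence $G_3^*=O$, and $G_3$ is colorable by Lemma \ref{sort}.

Define $\varphi:G_2\to G_3$ to be the identity on $G-U$, with
\[
\varphi(x_i)=z_i,\qquad\varphi(y_i)=z_{t+1-i}\qquad\text{for }i\in[t].
\]
This is a homomorphism. It is injective on the neighborhood of each $v\in K$ by \eqref{fit}. It is injective on every other neighborhood because no vertex outside $K$ has neighbors in both new cliques. By Lemma \ref{fold}, $G_2$ is colorable.

\smallskip
\emph{Case 2: $G[U]$ is connected.} Let $S=\{v\in K:t_v>0\}$. By Lemma \ref{apex}, some $x\in U$ is adjacent to all of $S$. Then $(S\cup\{x\},U\setminus\{x\})$ is a branch of $G$. Let $G_1$ be the outline at this branch. By the induction hypothesis, it suffices to show that $G_1$ is colorable.

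Put $m=\Delta+1-|S|$, so that $m\geq t$. The new clique of $G_1$ has $m-1$ vertices. Name them $z_2,\dots,z_m$ in order, and put $z_1=x$. Obtain $G_2$ from $G_1$ by adding any missing edges $z_1z_i$. Each $v\in S$ is joined to $z_1$ and to the first $t_v-1$ vertices of the new clique. Thus $G_2$ consists of $G-U$ and the clique $\{z_1,\dots,z_m\}$, with each $v\in K$ joined to exactly $z_1,\dots,z_{t_v}$. The vertices of $G-U$ have the same degrees as in $G$, and $N[z_i]$ lies in the set $S\cup\{z_1,\dots,z_m\}$ of size $\Delta+1$. So $G_2$ has maximum degree at most $\Delta$.

For $t\leq i\leq m$, let $F_i=G_2-\{z_{i+1},\dots,z_m\}$. Then $F_t=O$ and $F_m=G_2$. If $i>t$, then by \eqref{tv} the neighbors of $z_i$ in $F_i$ are just $z_1,\dots,z_{i-1}$. Their closed neighborhoods in $F_i$ are
\[
N[z_h]=\{z_1,\dots,z_i\}\cup\{v\in K:t_v\geq h\},
\]
and these sets decrease with $h$. Hence $z_i$ is simple in $F_i$. By Lemma \ref{simple}, the graphs $F_{t+1},\dots,F_m$ are colorable in turn. So $G_2$ is colorable, and so is its subgraph $G_1$.
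\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is chordal, then $(\varnothing,V(G))$ is a branch, and the outline at this branch is $K_{\Delta+1}$. Every vertex of a complete graph is simple, so Lemma \ref{simple} shows that $K_1,K_2,\dots,K_{\Delta+1}$ are colorable in turn. Now apply Theorem \ref{outline}.
\end{proof}

\section{Linear Arboricity of Chordal Graphs and Multigraphs}\label{corsec}
Taking $\lambda=1$ in Theorem \ref{main} gives the following, which contains Corollary \ref{laccor}.

\begin{corollary}\label{exact}
Let $G$ be a chordal graph of maximum degree $\Delta$.
\begin{itemize}
\item[(i)] If $\Delta$ is odd, then $\la(G)=(\Delta+1)/2$.
\item[(ii)] If $\Delta$ is even, then the edges of $G$ can be partitioned into $\Delta/2$ linear forests and one matching. In particular, $\la(G)\in\{\Delta/2,\Delta/2+1\}$.
\end{itemize}
\end{corollary}
\begin{proof}
Use $\bd=(2,\dots,2)$ in (i) and $\bd=(2,\dots,2,1)$ in (ii), with $D=\Delta+1$. For the lower bounds, note that a linear forest has at most two edges at each vertex.
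\end{proof}

A\"{\i}t-Djafer \cite{Ait} extended Conjecture \ref{lac} to multigraphs. The proposed bound is $\lceil(\Delta(H)+\mu(H))/2\rceil$, where $\Delta(H)$ is the maximum degree and $\mu(H)$ is the largest edge multiplicity. Theorem \ref{main} with $\bd=(2,\dots,2)$ confirms it for uniform multiples of chordal graphs.

\begin{corollary}
If $G$ is a chordal graph of maximum degree $\Delta$, then $\la(\lambda G)\leq\lceil\lambda(\Delta+1)/2\rceil$.
\end{corollary}

These decompositions can be found efficiently.

\begin{corollary}
The coloring in Theorem \ref{main} can be constructed in time polynomial in $|V(G)|$ and $k$.
\end{corollary}
\begin{proof}
Note that $\lambda(\Delta+1)\leq2k$. The induction in Step III treats $O(|V(G)|)$ branches, and each creates $O(\Delta+1)$ new vertices. So every multigraph that occurs has polynomial size. Each use of Lemma \ref{sort} needs at most $(\Delta+1)^3$ applications of Lemma \ref{detach}, and each use of Lemma \ref{simple} needs at most $2\lambda\Delta$. The set $Z$ in Lemma \ref{detach} is found by computing connected components, and the remaining operations are explicit.
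\end{proof}

Our results also restrict the possible counterexamples to Conjecture \ref{lac} among all graphs.

\begin{corollary}
Suppose that some graph of maximum degree at most $\Delta$ is not colorable, and let $G$ be one with the fewest vertices. Then $G$ has no simple vertex, and every branch $(K,U)$ of $G$ satisfies $|K|+|U|\leq\Delta+1$.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{simple}. If $|K|+|U|>\Delta+1$, then the outline at $(K,U)$ has fewer vertices than $G$. It is therefore colorable, contrary to Theorem \ref{outline}.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{finalsec}
For even $\Delta$, Corollary \ref{exact} leaves two possible values of $\la(G)$, and we have not determined when each occurs. If $\la(G)=\Delta/2$, then every nonempty subgraph $F$ of $G$ satisfies
\begin{equation}\label{dense}
|E(F)|\leq\frac\Delta2\big(|V(F)|-1\big).
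\end{equation}

\begin{question}
Let $G$ be a chordal graph of even maximum degree $\Delta$. Does \eqref{dense}, for all nonempty subgraphs $F$, imply that $\la(G)=\Delta/2$?
\end{question}

The count in Lemma \ref{simple} uses spare capacity at every neighbor of $w$, and this is not available when $D=\Delta$.

Lemma \ref{detach} does not require $x$ and $y$ to be adjacent, so it may be useful in other classes with many nested neighborhoods.

\begin{question}
Prove Conjecture \ref{lac} for chordal bipartite graphs, or more generally for weakly chordal graphs.
\end{question}

Finally, our detachments carry a color from one pair of vertices to another, so they do not respect lists of permitted colors.

\begin{question}
Let each edge of a chordal graph of maximum degree $\Delta$ be given a list of $\lceil(\Delta+1)/2\rceil$ colors. Can the edges be colored from their lists so that every color class is a linear forest?
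\end{question}

\end{document}
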